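# Fractional powers of operators with few inversions: the sharp trade-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rational approximations to $\mathcal L^{-\alpha}$, for $\mathcal L$ self-adjoint and positive, that use $n$ linear solves but invert only $k$ different shifted operators. For all $1\le k\le n$ we determine the logarithm of the best attainable error, with a remainder of optimal order and with complex shifts allowed. Root-exponential convergence is possible exactly when $k$ is at least of order $\sqrt n$. Already $\lceil\sqrt{n/\alpha}\,\rceil$ inversions give a better rate than the truncated Gauss–Laguerre rule gives with $n$ inversions. For fixed $k$ we also find the exact asymptotic constant.

*Keywords:* matrix functions, fractional Laplacian, repeated poles, best rational approximation.

## 1. Introduction

Solving a spectral fractional diffusion equation amounts to applying $\mathcal L^{-\alpha}$, $0<\alpha<1$, to a vector. Here $\mathcal L$ is a self-adjoint, possibly unbounded operator on a Hilbert space, scaled so that $\sigma(\mathcal L)\subseteq[1,\infty)$. Most methods replace $\mathcal L^{-\alpha}$ by
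$$
r(\mathcal L)=c_0\mathcal I+\sum_{j=1}^k\sum_{i=1}^{p_j}c_{ij}(\mathcal L-\lambda_j\mathcal I)^{-i},\qquad p_1+\dots+p_k\le n. \tag{1}
$$
This formula has two costs. There are $k$ *inversions*, which in practice are factorizations or constructions of preconditioners. There are also $n$ *solves* with the operators so prepared, and these are often much cheaper. By the spectral theorem, the smallest operator-norm error that can be guaranteed for all $\mathcal L$ is
$$
E_{n,k}=\inf_r\ \sup_{\lambda\ge1}|\lambda^{-\alpha}-r(\lambda)|,
$$
where $r$ ranges over (1) with complex coefficients and $\lambda_j\in\mathbb C\setminus[1,\infty)$.

The case $k=n$ has received most of the attention. Aceto and Novati [1] obtain the estimate $\exp(-3.6\sqrt{\alpha n})$ from a truncated Gauss–Laguerre rule, and trapezoidal rules are analyzed in [2, 6]. The limit for all such methods is Stahl's theorem [15],
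$$
E_{n,n}\sim4^{1+\alpha}\sin(\pi\alpha)\,e^{-2\pi\sqrt{\alpha n}},
$$
which underlies the solvers of [9]. Lightning plus polynomial approximations reach the same exponent [10, 17], again with $k\sim n$. Thus the rate cannot be improved if only solves are counted.

Less is known when inversions are saved. Repeated poles are used in rational Krylov methods, with rates that depend on the condition number [4, 5]. Best approximation with a fixed number of distinct poles was studied by Lungu [11, 12]. Upper estimates for particular approximation processes for $|x|^s$ were obtained by Rovba and his coauthors; see [13, 14].

Here we treat the whole range $1\le k\le n$. Theorem 1 states that
$$
\log(1/E_{n,k})=L+O(\log(2+L)),
$$
where $L=L(n,k)$ is defined by an explicit one-dimensional variational problem. In particular,
$$
\log\frac1{E_{n,k}}\sim
\begin{cases}
4\alpha k\log(n/k^2), & k/\sqrt n\to0,\\
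c(\rho)\sqrt{\alpha n}, & k\sim\rho\sqrt{n/\alpha},\\
\pi\sqrt{2\alpha(n+k)}, & k/\sqrt n\to\infty .
\end{cases}
$$
Since $c(1)>3.8$, the rate of [1] is exceeded with the same number of solves and only $\lceil\sqrt{n/\alpha}\,\rceil$ inversions. For fixed $k$, Theorem 2 gives
$$
E_{n,k}\sim\beta_\alpha\left(\frac{k!\,(k-1)!\,k^{2k}(\alpha\log n)^{2k-1}}{n^{2k}}\right)^{2\alpha},
$$
where $\beta_\alpha$ is Bernstein's constant. As an upper bound, this order of decay belongs to the line of work [11–14]. Our contribution for fixed $k$ is the exact asymptotics of the best error.

Section 2 constructs the approximations and bounds their error by a discrete potential. Section 3 proves a converse bound for every rational function. Section 4 solves the resulting extremal problem for potentials. The two theorems are proved in Sections 5 and 6. Throughout, $c$ and $C$ denote positive constants that depend only on $\alpha$ unless otherwise indicated.

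## 2. The repeated-pole approach

Set $K(s)=\log\coth(|s|/4)=2\operatorname{artanh}e^{-|s|/2}$. This function is decreasing and strictly convex on $(0,\infty)$. For $s,d>0$,
$$
K(s)\ge2e^{-s/2},\qquad K(s+d)\le e^{-d/2}K(s),\qquad \operatorname{artanh}e^{-K(s)}=s/4. \tag{2}
$$
A *potential* is a finite sum $U(s)=\sum_jq_jK(s-s_j)$ with real *nodes* $s_j$ and positive *weights* $q_j$. Its *mass* is $\sum_j q_j$. The use of such potentials, or equivalently of Blaschke products, is classical for this function; see [8].

Suppose that the nodes are distinct and the weights are integers. With $y_j=e^{s_j/2}$ and $\lambda=1-z^2$, define
$$
B(z)=\prod_j\Big(\frac{z-y_j}{z+y_j}\Big)^{q_j},\qquad \Omega(\lambda)=\frac z2\Big(\frac1{B(z)}-B(z)\Big).
$$
Since $B(-z)=1/B(z)$, the function $\Omega$ is rational in $\lambda$. It is finite at infinity and has poles of order $q_j$ at $\lambda_j=1-y_j^2$. For $t\ge0$ we write $1+t=y^2=e^s$, so that $|\Omega(-t)|=y\sinh U(s)$. This quantity is bounded away from zero.

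Starting from $\lambda^{-\alpha}=\frac{\sin\pi\alpha}\pi\int_0^\infty\frac{t^{-\alpha}dt}{t+\lambda}$, we put
$$
r_U(\lambda)=\frac{\sin\pi\alpha}\pi\int_0^\infty\Big(1-\frac{\Omega(\lambda)}{\Omega(-t)}\Big)\frac{t^{-\alpha}\,dt}{t+\lambda}. \tag{3}
$$
The integrand, and hence $r_U$, is a linear combination of the functions $(\lambda-\lambda_j)^{-i}$, $1\le i\le q_j$. The coefficient of $(\lambda-\lambda_j)^{-q_j}$ in $r_U$ is a multiple of
$$
\int_0^\infty\frac{t^{-\alpha}\,dt}{\Omega(-t)(t+\lambda_j)}. \tag{4}
$$
Let $d\nu(s)=\frac{\sin\pi\alpha}\pi(e^s-1)^{-\alpha}ds$ on $(0,\infty)$.

**Proposition 1.** *For $\lambda=1+v^2$, $v\ge0$,*
$$
|\lambda^{-\alpha}-r_U(\lambda)|\le\int_0^\infty\frac{\min\{U(s),\,ve^{-s/2},\,1/2\}}{\sinh U(s)}\,d\nu(s)\le2\int_0^\infty e^{-U}d\nu. \tag{5}
$$

*Proof.* Let $v>0$. We have $|\Omega(\lambda)|=v|\sin\phi|$, where $\phi=\sum2q_j\arctan(y_j/v)$. So the error is at most
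$$
\int_0^\infty\frac{vy}{v^2+y^2}\,\frac{|\sin\phi|}{\sinh U(s)}\,d\nu(s).
$$
By (2),
$$
|\sin\phi|\le\sum_j2q_j\min\{v/y_j,\,y_j/v\}\le U(s)\max\{v/y,\,y/v\}. \tag{6}
$$
Since $vy/(v^2+y^2)\le\min\{v/y,y/v,1/2\}$, the first inequality follows. The second follows from $\min\{U,1/2\}\le1-e^{-2U}$. For $v=0$ the error vanishes. ∎

Moving the nodes saves one solve for each pole. This is the mechanism of Gauss–Turán rules. The minimization and node-splitting argument below is adapted from the theory of optimal quadrature; compare [3].

**Proposition 2.** *Let $k\le n$. Suppose that $U$ has at most $k$ nodes, even integer weights and mass at most $n+k$. Then there is a real $r$ of the form (1), with negative poles, whose error on $[1,\infty)$ is at most $2J(U)$, where*
$$
J(U)=\int_0^\infty\operatorname{artanh}(e^{-U})\,d\nu .
$$

*Proof.* By (2), $J(U)$ is finite. If the mass is less than $2k$, raise it to $2k$; this decreases $J$. After splitting weights, we may assume that there are exactly $k$ nodes, possibly coincident, with even weights $q_j\ge2$.

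Keep these weights fixed. By Fatou's lemma, $J$ attains its minimum over $(s_j)\in[-\infty,\infty]^k$, where an infinite node contributes nothing. At a minimum all nodes are finite, since moving an infinite node to a finite position increases $U$.

The minimizing nodes are also distinct. If $s_1=s_2$, replace them by $s_1+\epsilon/q_1$ and $s_1-\epsilon/q_2$. By convexity, $U$ does not decrease where $|s-s_1|>\epsilon$, and on a fixed interval it increases by at least a positive multiple of $\epsilon^2$. Where $|s-s_1|\le\epsilon$, the new integrand is $O(\epsilon^4)$. So $J$ decreases for small $\epsilon$, a contradiction.

As the weights are even, $e^{-U(s)}=B(y)$, and
$$
\frac{\partial}{\partial y_j}\operatorname{artanh}B(y)=-\frac{q_jy^2}{\Omega(-t)(t+\lambda_j)}.
$$
This is bounded for $y\ge1$, locally uniformly in the nodes, so we may differentiate $J$ under the integral sign. Since $y^2d\nu=\frac{\sin\pi\alpha}{\pi}t^{-\alpha}dt$, all the integrals (4) vanish at the minimum. The corresponding function (3) therefore has degree at most $\sum(q_j-1)\le n$. Since $\Omega(-t)>0$, the vanishing of (4) also forces $\lambda_j<0$. Now apply (5). ∎

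## 3. Error analysis for a general rational function

The same potential limits every approximation. A pole of order $p$ again receives the weight $p+1$.

**Proposition 3.** *Let $r$ be rational, with poles $\lambda_j\in\mathbb C$ of orders $p_j$. Suppose that $|\lambda^{-\alpha}-r(\lambda)|\le e^{-\ell}$ on $[1,\infty)$, where $\ell\ge4$. Put*
$$
U(s)=\sum_j(p_j+1)K(s-s_j),\qquad s_j=\log|1-\lambda_j| .
$$
*Then, for every $\delta>0$,*
$$
U(s)\ge\ell-\alpha s-3\log\ell-C_\delta\qquad(s\ge\delta).
$$

*Proof.* Fix $s\ge\delta$ and put $y=e^{s/2}$. We may assume $U(s)\le\ell$. Write $\lambda=1-z^2$ and $\lambda_j=1-z_j^2$ with $\operatorname{Re}z_j>0$, and set
$$
b_j(z)=\frac{z-z_j}{z+\bar z_j},\qquad B=\prod b_j^{p_j},\qquad B_0=\prod b_j .
$$
The triangle inequality gives
$$
|B_0B|\ge e^{-U(s)}\quad\text{on }|z|=y. \tag{7}
$$

*Step 1: bounds on two rays.* By the maximum principle, $|rB|\le2$ for $\operatorname{Re}z\ge0$. In the two sectors $\pi/4\le|\arg z|\le\pi/2$ we have $|\lambda|\ge1$. There the function $\varepsilon(z)=\lambda^{-\alpha}-r(\lambda)$, with the principal branch, satisfies $|\varepsilon B|\le3$. On the imaginary axis, $|\varepsilon B|\le e^{-\ell}$.

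The two-constants theorem gives $|\varepsilon B|\le Ce^{-\ell}$ within the angle $2/\ell$ of that axis. By Cauchy's estimate, on the rays $\arg z=\pm(\pi/2-1/\ell)$ we have
$$
|\varepsilon B|\le Ce^{-\ell},\qquad|z(\varepsilon B)'|\le C\ell e^{-\ell}. \tag{8}
$$
On these rays $|z+\bar z_j|\ge\sin(1/\ell)\max\{|z|,|z_j|\}$. Hence, as in (6),
$$
\Big|B_0\frac{zB'}B\Big|\le\sum_jp_j|zb_j'|\le C\ell^2U(s)\max\{|z|/y,\,y/|z|\}. \tag{9}
$$

*Step 2: a bound between the rays.* Let $Q=\lambda\,dr/d\lambda+\alpha r$. This is a rational function whose poles have orders at most $p_j+1$. The operator $\lambda\,d/d\lambda+\alpha$ annihilates $\lambda^{-\alpha}$, so on the rays
$$
Q=\frac{1-z^2}{2z}\,\varepsilon'-\alpha\varepsilon .
$$
By (8) and (9),
$$
|B_0BQ|\le C\ell^3e^{-\ell}(1+|z|^{-2})\max\{|z|/y,\,y/|z|\}
$$
there. The function $B_0BQ\,yz^3/(z+y)^4$ is bounded and analytic in the right half-plane. Since $y\ge1$, its modulus is at most $C\ell^3e^{-\ell}$ on the rays, and therefore between them. By (7),
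$$
|Q|\le C\ell^3e^{U(s)-\ell}\quad\text{on }\Gamma=\{|z|=y,\ |\arg z|\le\pi/2-1/\ell\}.
$$

*Step 3: crossing the cut.* On $\Gamma$ we have $(1-e^{-\delta})e^s\le|\lambda|\le2e^s$. By (7) and (8), the principal value of $\lambda^\alpha r$ at both ends of $\Gamma$ is $1+O(e^{\alpha s+U(s)-\ell})$. The image of $\Gamma$ crosses the negative $\lambda$-axis once, so continuation along $\Gamma$ changes the branch of $\lambda^\alpha$ by a factor $e^{\pm2\pi i\alpha}$. Integrating $d(\lambda^\alpha r)=\lambda^{\alpha-1}Q\,d\lambda$ along $\Gamma$ gives
$$
2\sin\pi\alpha\le C_\delta\,\ell^3e^{\alpha s+U(s)-\ell},
$$
which is the assertion. ∎

## 4. Distribution of the poles

After a reflection and a scaling, Propositions 2 and 3 lead to the same question: how much mass must a potential with $k$ nodes have in order that $U(x)\ge x$ on $[0,S]$?

### 4.1. The continuous problem

A lattice of spacing $h$ with unit weights has minimal potential
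$$
\Lambda(h)=\sum_{j\in\mathbb Z}K\big((j+\tfrac12)h\big)=\log\frac{\theta_3(e^{-h/4})}{\theta_4(e^{-h/4})},
$$
by the product formulas for the theta constants. Put $a(h)=1/\Lambda(h)$. To reach height $x$, each node of this lattice needs the weight $xa(h)$. This suggests defining, for real $S,k>0$,
$$
\mathcal M(S,k)=\min\Big\{\int_0^S\frac{x\,a(h(x))}{h(x)}\,dx\ :\ h>0,\ \int_0^S\frac{dx}{h(x)}=k\Big\}. \tag{10}
$$
We first record the behaviour of $a$. Jacobi's imaginary transformation gives
$$
\Lambda(h)=\frac{\pi^2}h-\log2+\log\frac{1+2w+2w^4+\cdots}{1+w^2+w^6+\cdots},\qquad w=e^{-4\pi^2/h}. \tag{11}
$$
Hence we have the following expansions, both of which can be differentiated twice:
$$
a(h)=\frac h{\pi^2}+\frac{\log 2}{\pi^4}h^2+O(h^3)\ \ (h\to0),\qquad a(h)=\frac{e^{h/4}}4\big(1+O(e^{-h/2})\big)\ \ (h\to\infty). \tag{12}
$$
For a multiplier $\mu>0$, define
$$
\psi(x)=\psi_\mu(x)=\min_{h>0}\frac{xa(h)+\mu}h .
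$$

**Proposition 4.** *The minimum is attained at the unique solution $h=h(x)$ of*
$$
x\,\big(ha'(h)-a(h)\big)=\mu. \tag{13}
$$
*The function $h(x)$ decreases. Both $h(x)$ and $\log a(h(x))$ are Lipschitz functions of $\log x$, uniformly in $\mu$. Moreover, $\psi(x)=xa'(h(x))\ge x/\pi^2$, and for $x\le x'$,*
$$
1\le\frac{\psi(x')}{\psi(x)}\le\frac{x'}x,\qquad\psi(x')-\psi(x)\le\psi(x')\min\Big\{1,\frac{C\log(x'/x)}{h(x')}\Big\}. \tag{14}
$$

*Proof.* Let $\kappa$ be the elliptic modulus with nome $e^{-h/4}$, and let $\mathbf K,\mathbf K'$ be its complete integrals. Then $h=4\pi\mathbf K'/\mathbf K$ and $\kappa'=e^{-2\Lambda}$. The classical identity $d(\mathbf K'/\mathbf K)/d\kappa=-\pi/(2\kappa\kappa'^2\mathbf K^2)$ gives $a'=(\kappa\mathbf K/(2\pi\Lambda))^2$. Substituting $t=e^{-2\Lambda w}$ in
$$
\mathbf K=\int_{\kappa'}^1\big[(1-t^2)(t^2-\kappa'^2)\big]^{-1/2}dt,
$$
we find
$$
\pi\sqrt{a'(h)}=\int_0^1\Big(\frac{\coth2\Lambda w+\coth2\Lambda(1-w)}2\Big)^{1/2}dw .
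$$
The right side has a negative derivative in $\Lambda$, and $\Lambda'<0$. Thus $a''>0$.

It follows that $\omega=ha'-a$ increases from $0$ to $\infty$. This proves (13), the formula for $\psi$ and its lower bound. By (12) and continuity,
$$
\frac{a'}a\asymp\frac{1+h}h,\qquad0<-xh'(x)=\frac{\omega}{ha''}\le\frac{Ch}{1+h}.
$$
These estimates give the Lipschitz assertions. Finally, $\psi'=a/h$, so $0<x\psi'/\psi=a/(ha')\le\min\{1,C/h\}$. Integration gives (14). ∎

On any bounded interval, $\int dx/h(x)$ decreases continuously from $\infty$ to $0$ as $\mu$ increases. Consequently
$$
\mathcal M(S,k)=\max_{\mu>0}\Big\{\int_0^S\psi_\mu(x)\,dx-\mu k\Big\}, \tag{15}
$$
and the minimizer in (10) is given by (13), with $\mu$ chosen to satisfy the constraint. Thus $\mathcal M$ is convex and strictly increasing in $S$, and decreasing in $k$. By (10), it is homogeneous of degree two in $(S,k)$. Letting $\mu\to0$ in (15), and taking $h$ constant in (10), we also get
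$$
\frac{S^2}{2\pi^2}\le\mathcal M(S,k)\le\frac{Sk}2\,a(S/k). \tag{16}
$$

### 4.2. A graded distribution

**Proposition 5.** *For $S\ge3$ and every integer $k\ge1$, there is a potential with $k$ nodes in $[0,S]$ and mass at most $\mathcal M(S+C\log S,k)$ such that*
$$
U(x)\ge x\qquad(2\log S\le x\le S-2\log S).
$$

*Proof.* Let $W=S/k+\log S$ and $d=AW$, where $A\ge1$ is a constant to be chosen. Until it is chosen, $C$ does not depend on $A$. Select $\mu$ so that $\int_d^{d+S}dy/h(y)=k$. Then $h(d+S)\le S/k\le h(d)$, and Proposition 4 gives
$$
h(y)\le CW\quad(y\ge d),\qquad W\le h(d+S)+C\log S. \tag{17}
$$
Divide $[d,d+S]$ into $k$ intervals $I_j$ with $\int_{I_j}dy/h=1$. Let $\xi_j$ be the midpoint of $I_j$, and put
$$
q_j=\int_{I_j}\frac{y\,a(h(y))}{h(y)}\,dy,\qquad U_1(y)=\sum_jq_jK(y-\xi_j).
$$
By the mean value theorem, $|I_j|$ is a value of $h$ on $I_j$, and $q_j$ is a value of $ya(h(y))$ on $I_j$.

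Fix $y\in[d+2\log S,\ d+S-2\log S]$. Keep only the intervals that meet $(y-2\log S,\ y+2\log S)$. Their union lies within distance $CW$ of $y$. Let $h^*$ be the maximum of $h$ on this union, and let $q_*$ be the least of their weights. For large $A$, Proposition 4 gives
$$
q_*\Lambda(h^*)\ge ye^{-CW/y}\ge y-CW .
$$

Extend the retained midpoints in both directions with spacing $h^*$. All gaps in the extended sequence are at most $h^*$. Pairing the successive left and right neighbours of $y$, and using convexity, we see that the sum of $K(y-\cdot)$ over this sequence is at least $\Lambda(h^*)$.

The first added point on either side is at distance at least $2\log S+h^*/2$ from $y$. By (2), the added points contribute at most $\Lambda(h^*)/S$. Therefore
$$
U_1(y)\ge(y-CW)(1-1/S)\ge y-CW-1-d/3\ge y-d
$$
if $A$ is large enough. Fix such an $A$ and put $U(x)=U_1(x+d)$.

The mass $M$ of $U$ satisfies
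$$
M+\mu k=\int_d^{d+S}\psi=\int_0^S\psi+\int_0^d\big(\psi(y+S)-\psi(y)\big)\,dy .
$$
Since $1\le d\le CS$, the estimates (14) and (17) bound the last integral by
$$
C\psi(S)\,d\,\min\{1,\ \log S/h(d+S)\}\le C\psi(S)\log S .
$$
Hence $M\le\int_0^{S+C\log S}\psi-\mu k$, and (15) completes the proof. ∎

### 4.3. Arbitrary distributions

We now show that irregular nodes and weights cannot do substantially better. A potential is the real part of a conformal map onto a slit half-strip. The assertion is thus related to Dubinin's theorem on the extremality of equally spaced slits [7], which suggested this approach. Our slits have varying lengths, and we give a direct proof.

Write $\Pi_b=\{u+it:u>0,\ 0<t<b\}$ and $\mathcal D(V)=\iint|\nabla V|^2$. Fix $\mu>0$.

**Proposition 6.** *There are continuous functions $G_x$ on $[0,\infty)$, for $x\ge1$, with $G_x(0)=\sqrt{\psi(x)}$ and $G_x=0$ on $[x,\infty)$, that have the following properties.*

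*(i) Let $q>0$. Let $V$ be the bounded harmonic function on $\Pi_{\pi q}$ that equals $G_x(u)$ on both horizontal edges and $\sqrt{\psi(x)}$ on the vertical edge. Then $\pi\mathcal D(V)\le q+\mu$.*

*(ii) If $1\le x\le x'\le S$ and $S\ge3$, then*
$$
\|G_{x'}-G_x\|_{L^2}^2\le C\psi(S)\log S\cdot\frac{x'-x}S\Big(1+S\log\frac{x'}x\Big).
$$

*Proof.* For $h>0$ and $q=xa(h)$, map the rectangle $|\operatorname{Re}\zeta|<h/2$, $0<\operatorname{Im}\zeta<\pi$ conformally onto $\Pi_{\pi q}$. Send its top side to the vertical edge and $0$ to infinity. The real part of this map is $q\sum_j\log|\coth((\zeta-jh)/4)|$. Indeed, both functions vanish on the top side, have the same logarithmic pole, and have zero normal derivative on the rest of the boundary. So the lower corners go to $u=q\Lambda(h)=x$, and the base goes to the parts $u\ge x$ of the horizontal edges.

Now take $h=h(x)$ and $\Lambda=\Lambda(h(x))$, and transplant $\operatorname{Im}\zeta/\pi$ to the half-strip. By the Schwarz–Christoffel formula, its values on the horizontal edges are $g(u/x)$. Here $g=0$ on $[1,\infty)$, and on $[0,1]$
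$$
g(w)=\int_w^1\gamma,\qquad\gamma(w)=\text{const}\cdot(\cosh2\Lambda-\cosh2\Lambda w)^{-1/2},\qquad\int_0^1\gamma=1 .
$$
Define $G_x(u)=\sqrt{\psi(x)}\,g(u/x)$.

(i) Put $F(q)=\pi\mathcal D(V)/\psi(x)$. Reflect $\sqrt{\psi(x)}-V$ oddly in $u$ and apply Plancherel's theorem to its gradient. This gives
$$
F(q)=4\int_0^\infty\Big(\int_0^1\gamma(w)\cos(x\xi w)\,dw\Big)^2\tanh\frac{\pi q\xi}2\,\frac{d\xi}\xi .
$$
Thus $F$ is concave. For any $q$, transplant $V/\sqrt{\psi(x)}$ to the rectangle of width $a^{-1}(q/x)$. It equals $0$ on the base and $1$ on the top, so Cauchy–Schwarz on vertical segments gives $F(q)\ge a^{-1}(q/x)$. Equality holds at $q=xa(h(x))$.

A supporting line of $F$ at this point must therefore be the tangent of $q\mapsto a^{-1}(q/x)$. With $h=h(x)$ and (13), we obtain
$$
F(q)\le h+\frac{q-xa(h)}{xa'(h)}=\frac{q+\mu}{\psi(x)} .
$$

(ii) The density $\gamma$ is proportional to $[(1-e^{-2\Lambda(1-w)})(1-e^{-2\Lambda(1+w)})]^{-1/2}$. Hence $|\Lambda\partial_\Lambda\log\gamma|\le1$ and $|\Lambda\partial_\Lambda g|\le1$. Also $\gamma(0)\le1$, since $\gamma$ increases. Convexity of $\cosh$ then gives $\gamma(w)\le(1-w)^{-1/2}$.

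Let $\tau=\log(x'/x)$. If $0<\tau\le1$, the last bound yields
$$
0\le g(w)-g(e^\tau w)\le C\tau(1-w+\tau)^{-1/2}\qquad(0\le w\le1).
$$
By Proposition 4, $\log\Lambda$ and $\log\psi$ change by $O(\tau)$ between $x$ and $x'$. Thus
$$
\|G_{x'}-G_x\|^2_{L^2}\le Cx'\psi(x')\,\tau^2\log(e/\tau).
$$
Now use $x'\tau\le C(x'-x)$ and $\tau\log(e/\tau)\le(\tau+1/S)\log(eS)$. If $\tau>1$, the trivial bound $x'\psi(x')$ suffices. ∎

**Proposition 7.** *Let $S\ge3$. Suppose that a potential has at most $k$ nodes, weights at least $1$ and mass $M$, and that $U(x)\ge x$ on $[0,S]$. Then, for every $\mu>0$,*
$$
M+\mu k\ge\int_0^S\psi_\mu(x)\,dx-C\psi_\mu(S)\log S .
$$

*Proof.* After merging nodes and decreasing $k$, we may assume that the nodes are $x_1<\dots<x_k$. Let $Y_j$ be the point of $[1,S]$ nearest to $x_j$, and let $Y_0=1$. Add $S\log(Y_j/Y_{j-1})$ to the $j$th weight. This adds at most $S\log S\le\pi^2\psi(S)\log S$ to the mass, so we may assume
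$$
q_j\ge1+S\log(Y_j/Y_{j-1}). \tag{18}
$$
We may also assume $M\le S\psi(S)$, since otherwise there is nothing to prove. By (12), the number $W=4\log(4M)$ then satisfies
$$
W\le C(\log S+h(S)). \tag{19}
$$

*Step 1: a test function.* Put $t_j=\pi(q_1+\dots+q_j)$ and $t_0=0$. On the part $t_{j-1}<t<t_j$ of $\Pi_{\pi M}$, let $V_0$ and $V_1$ be the functions of Proposition 6(i) for $x=Y_{j-1}$ and $x=Y_j$. Define
$$
V=V_++\vartheta V_-,\qquad V_\pm=(V_1\pm V_0)/2,
$$
where $\vartheta(t)$ increases linearly from $-1$ to $1$.

The functions $V_\pm$ are symmetric about the middle line. So $V_+$ and $\vartheta V_-$ are orthogonal for the Dirichlet integral. Moreover,
$$
|\nabla(\vartheta V_-)|^2=\vartheta^2|\nabla V_-|^2+\partial_t(\vartheta\vartheta'V_-^2).
$$
The Dirichlet integral of $V$ over this part is therefore at most
$$
\tfrac12\big(\mathcal D(V_0)+\mathcal D(V_1)\big)+\frac1{\pi q_j}\|G_{Y_j}-G_{Y_{j-1}}\|^2_{L^2}.
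$$
The pieces join continuously. Summing, and using Proposition 6 and (18), we get
$$
\pi\mathcal D(V)\le M+\mu k+C\psi(S)\log S. \tag{20}
$$

*Step 2: transplanting to a strip.* For $0<\operatorname{Im}\zeta<\pi$, put
$$
\Phi(\zeta)=\sum_jq_j\log\frac{e^{x_j/2}+e^{\zeta/2}}{e^{x_j/2}-e^{\zeta/2}}\in\Pi_{\pi M}.
$$
As a function of $e^{\zeta/2}$, this has a derivative with positive imaginary part in the first quadrant. The quadrant is convex, so $\Phi$ is injective. Hence $\mathcal D(V\circ\Phi)\le\mathcal D(V)$.

Let $x\in[1,S]$ not be a node, and let exactly $j$ nodes lie to its left. Then $\Phi(x)=U(x)+it_j$ and $U(x)\ge x\ge Y_j$. Thus $V(\Phi(x))=0$. On the upper boundary,
$$
\Phi(x+i\pi)=it(x),\qquad t(x)=\sum_j2q_j\arctan e^{(x-x_j)/2}.
$$
We claim that
$$
V(it(x))^2\ge\psi(\max\{1,x-3W\}). \tag{21}
$$
The function $V(it)$ is nondecreasing and equals $\sqrt{\psi(Y_j)}$ at $t_j$. So (21) is clear if $x\le1+3W$.

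Every interval of length $W$ in $[1,S]$ contains a node, since otherwise $U\le MK(W/2)<1$ at its midpoint. If $x>1+3W$, there is thus a node $x_m\in[x-3W,x-2W]$ and another node in $[x-W,x]$. It follows that
$$
t(x)\ge t_m-2Me^{-W}+\pi/2\ge t_m,
$$
which proves (21).

*Step 3: comparison.* Cauchy–Schwarz on vertical segments gives
$$
\pi\mathcal D(V\circ\Phi)\ge\int_1^S\psi(\max\{1,x-3W\})\,dx\ge\int_0^S\psi-\psi(1)-3W\big(\psi(S)-\psi(1)\big).
$$
By (14) and (19), the subtracted terms are at most $C\psi(S)\log S$. Combine this with (20). ∎

## 5. Error analysis for $\mathcal L^{-\alpha}$

Define $L=L(n,k)$ as the unique positive solution of
$$
\alpha\,\mathcal M(L/\alpha,\,k)=n+k. \tag{22}
$$

**Theorem 1.** *There is a constant $C=C(\alpha)$ such that, for all $1\le k\le n$,*
$$
(2+L)^{-C}e^{-L}\le E_{n,k}\le(2+L)^Ce^{-L}.
$$
*The upper bound is achieved with real coefficients and negative poles. For this $r$,*
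$$
\|\mathcal L^{-\alpha}-r(\mathcal L)\|\le(2+L)^Ce^{-L}
$$
*for every self-adjoint $\mathcal L$ with $\sigma(\mathcal L)\subseteq[1,\infty)$.*

*Proof.* Since $\mathcal M(S,k)\le\mathcal M(S,1)$, only finitely many pairs $(n,k)$ have $L$ below a given bound. It suffices to treat large $L$. For the remaining pairs we use $r=0$ and the inequality $E_{n,k}\ge E_{n',k}>0$ for large $n'$.

*Lower bound.* Let $S=L/\alpha$. Suppose that some $r$ has error at most $e^{-\ell}$, where $\ell=L+A\log L\le2L$. Apply Proposition 3 with $\delta=1$, and put
$$
T=(\ell-3\log\ell-C_1)/\alpha,\qquad S'=T-1 .
$$
For large $A$ we have $S\le S'\le2S$. The potential $U(T-x)/\alpha$ is at least $x$ on $[0,S']$. Its weights are at least $1$, and its mass is at most $(n+k)/\alpha=\mathcal M(S,k)$.

Use Proposition 7 with the maximizing $\mu$ in (15) for $(S,k)$. It gives
$$
\int_S^{S'}\psi\le C\psi(S')\log S' .
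$$
By (14), $S'-S\le C\log S$, with $C$ independent of $A$. This is impossible when $A$ is a sufficiently large constant.

*Upper bound.* Take $S=L/\alpha-C\log L$, with $C$ so large that the potential of Proposition 5 has mass at most $(n+k)/\alpha$. Put $T=S-2\log S-1$, substitute $x=T-s$, and multiply the weights by $\alpha$. We obtain a potential $U$ with mass at most $n+k$ and nodes in $[-S,S]$, such that
$$
U(s)\ge\alpha(T-s)\qquad(-1\le s\le T-2\log S).
$$
Order the nodes, and round each partial sum of the weights down to an even integer. After deleting zero weights, this defines a potential $\tilde U$ with even weights and mass at most $n+k$.

To estimate the effect of rounding, let $K_*(s)=\log|\coth((s+i/S)/4)|$. Then $K_*\le K$, and $K_*$ has total variation $O(\log S)$. Let $U_*$ and $\tilde U_*$ be the two potentials formed with $K_*$ in place of $K$. Summation by parts gives
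$$
\tilde U\ge\tilde U_*\ge U_*-C\log S .
$$
Now $U_*(s)$ is the value at $s+i/S$ of a positive harmonic function in the strip $0<\operatorname{Im}\zeta<\pi$ that equals $U$ on the real line. The interval $[s-1,s+1]$ has harmonic measure at least $1-C/S$ at that point. Hence $U_*(s)\ge\alpha(T-s)-C$ for $0\le s\le T-2\log S-1$. Since $\tilde U\ge0$ everywhere, we conclude that
$$
\tilde U(s)\ge L'-\alpha s\quad(s\ge0),\qquad L'=L-C\log L. \tag{23}
$$
For $s\le(L'-1)/\alpha$, this gives $\operatorname{artanh}e^{-\tilde U}\le2e^{\alpha s-L'}$. For larger $s$, (2) gives $\operatorname{artanh}e^{-\tilde U}\le(s+S)/4$. Thus $J(\tilde U)\le CLe^{-L'}$, and Proposition 2 applies. The operator bound follows from the spectral theorem. ∎

**Corollary.** *Let $n\to\infty$.*

*(a) Uniformly for $\sqrt n\le k\le n$,*
$$
\log\frac1{E_{n,k}}=\pi\sqrt{2\alpha(n+k)}-\frac{8\log2}9\,\frac nk+O\Big(\frac{n^{3/2}}{k^2}+\log n\Big).
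$$

*(b) If $k\sim\rho\sqrt{n/\alpha}$ with $\rho>0$, then $\log(1/E_{n,k})\sim c(\rho)\sqrt{\alpha n}$, where $\mathcal M(c(\rho),\rho)=1$. Moreover, $c(1)>3.8$.*

*(c) If $k=o(\sqrt n)$, then $\log(1/E_{n,k})\sim4\alpha k\log(n/k^2)$.*

*Proof.* Put $S=L/\alpha$. By (16), $S=O(\sqrt n)$.

(a) We may assume that $k/\sqrt n$ exceeds a large constant, since otherwise the remainder absorbs all the terms. We have
$$
\psi_\mu(x)=\pi^{-2}\big(x+2\sqrt{\mu x\log2}\big)+O(\mu).
$$
This follows from (12) when $\mu\le x$, and all the terms are $O(\mu)$ when $\mu\ge x$. Maximizing in (15) gives
$$
\mathcal M(S,k)=\frac{S^2}{2\pi^2}+\frac{4\log2}{9\pi^4}\frac{S^3}k+O\Big(\frac{S^4}{k^2}\Big).
$$
It remains to solve (22) for $S$.

(b) The asymptotic formula follows from the homogeneity and continuity of $\mathcal M$. By (11), $\Lambda(3.8)>\pi^2/3.8-\log2>1.9$. So (16) gives $\mathcal M(3.8,1)<1$.

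(c) By homogeneity, $S/k\to\infty$. For the minimizer in (10), Cauchy–Schwarz and Proposition 4 give
$$
S/k\le S^{-1}\int_0^Sh\le h(S)+C .
$$
Since $1/h$ increases, $\int_0^Sx\,dx/h\ge Sk/2$. Hence $\mathcal M(S,k)\ge\frac12Sk\,a(S/k-C)$. Together with (12) and (16), this yields
$$
n/k^2\asymp(S/k)\,e^{S/(4k)}, \tag{24}
$$
and the assertion follows. ∎

**Remark 1.** If $k=o(n)$, the minimization in Proposition 2 can be omitted. Replace $n+k$ by $n$ in (22), construct $\tilde U$ as above, and use (3) directly. The poles are real and less than $1$, and they are determined a priori by the scalar equation (13). By (5), (23) and the convexity of $\mathcal M$, the exponent obtained is at least $\frac n{n+k}L-O(\log L)$. In particular, this explicit rule has error at most $\exp(-3.8\sqrt{\alpha n})$ for $k=\lceil\sqrt{n/\alpha}\,\rceil$ and large $n$.

## 6. A fixed number of inversions

Bernstein's constant is
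$$
\beta_\alpha=\inf_G\ \sup_{x\in\mathbb R}\big||x|^{2\alpha}-G(x)\big|\in(0,\infty),
$$
where $G$ ranges over the entire functions of exponential type at most $1$. For example, $\beta_{1/2}=0.28016\ldots$ [16]. It enters through the following limit.

**Proposition 8.** *Consider a sequence of rational functions $r$ and numbers $\sigma\to\infty$. Let the poles of $r$ be $1-z_j^2$, with $\operatorname{Re}z_j>0$ and orders $p_j$. Assume that the error on $[1,\infty)$ is $O(\sigma^{-2\alpha})$, and that*
$$
\max_j|z_j|=o(\sigma),\qquad2\sum_jp_j|z_j|\le(1+o(1))\sigma .
$$
*Then a subsequence of $R(x)=\sigma^{2\alpha}r(1+\sigma^2/x^2)$ converges locally uniformly to an even entire function of exponential type at most $1$.*

*Proof.* On the real line, $|R(x)|\le A|x+i|^2$ with $A$ fixed. The poles of $R$ in the upper half-plane are $w_j=i\sigma/z_j$, and they tend to infinity. By the maximum principle, on bounded subsets of that half-plane,
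$$
|R(x)|\le A|x+i|^2\prod_j\Big|\frac{x-\bar w_j}{x-w_j}\Big|^{p_j}\le A|x+i|^2e^{(1+o(1))|x|}.
$$
Since $R$ is even, Montel's theorem gives the result. ∎

**Theorem 2.** *For fixed $k\ge1$, as $n\to\infty$,*
$$
E_{n,k}\sim\beta_\alpha\,\sigma_n^{-2\alpha},\qquad\sigma_n=\frac{(n/k)^{2k}}{k!\,(k-1)!\,(\alpha\log n)^{2k-1}} .
$$

*Proof.* Write $l=\log n$.

*Upper bound.* Fix $0<\eta<1/2$. Let $p=\lfloor n/((1+2\eta)k)\rfloor$ and
$$
y_1=\frac{(1-\eta)p}{2\alpha kl},\qquad\frac{y_{j+1}}{y_j}=\frac{(1-\eta)p^2}{(\alpha(k-j)l)^2}\quad(1\le j<k).
$$
Then $\sigma:=2py_k\sim(1-\eta)^k(1+2\eta)^{-2k}\sigma_n$. Let $U$ have weight $p$ at each node $s_j=2\log y_j=(4j-2+o(1))l$.

By (2), $U\ge4\alpha kl/(1-\eta)$ on $[0,s_1]$. On $[s_j,s_{j+1}]$, whose midpoint is $\bar s_j=(4j+o(1))l$, we have
$$
U(s)\ge\frac{4\alpha(k-j)l}{\sqrt{1-\eta}}\cosh\frac{s-\bar s_j}2 .
$$
Thus $U(s)+\alpha s\ge(4\alpha k+c\eta)l$ on $[0,s_k]$ for large $n$. This interval contributes $o(\sigma^{-2\alpha})$ to (5).

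For $s\ge s_k$ we have $U(s)\ge u:=\sigma e^{-s/2}$. At $\lambda=1+\sigma^2/x^2$, the first integrand in (5) is then at most $\min\{1,1/|x|\}\,u/\sinh u$. Also $d\nu\le C\sigma^{-2\alpha}u^{2\alpha-1}|du|$. Therefore, uniformly for real $x$,
$$
\sigma^{2\alpha}|\lambda^{-\alpha}-r_U(\lambda)|\le C\min\{1,1/|x|\}+o(1), \tag{25}
$$
with $C$ independent of $\eta$. By Proposition 8, every subsequence has a further subsequence along which the scaled error converges to $|x|^{2\alpha}-G_0(x)$, where $G_0$ is even and of type at most $1$. By (25), the convergence is uniform on $\mathbb R$, and the limit is bounded by $C\min\{1,1/|x|\}$.

Choose an even $G$ of type at most $1$ with $\sup||x|^{2\alpha}-G|\le\beta_\alpha+\eta$. Put
$$
\chi(x)=\Big(\frac{\sin\eta x}{\eta x}\Big)^2,\qquad f=\chi\,(G-G_0).
$$
The function $f$ has type at most $1+2\eta$ and is $O(x^{-2})$ on $\mathbb R$. We use Levitan's periodization
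$$
P(\theta)=\sum_{m\in\mathbb Z}f\big(p(\theta+2\pi m)\big).
$$
By the Paley–Wiener theorem, $P$ is a polynomial in $\cos\theta$ of degree at most $(1+2\eta)p$. Substitute $\theta=2\arctan(x/2p)$, so that
$$
\cos\theta=\frac{\lambda-1-y_k^2}{\lambda-1+y_k^2}.
$$
Then $r=r_U+\sigma^{-2\alpha}P$ has the form (1).

We have $P(\theta)=f(p\theta)+O(p^{-2})$ for $|\theta|\le\pi$, and so $P(\theta(x))\to f(x)$ uniformly on $\mathbb R$. The scaled error of $r$ thus converges uniformly to
$$
(1-\chi)\big(|x|^{2\alpha}-G_0\big)+\chi\,\big(|x|^{2\alpha}-G\big).
$$
Since $0\le1-\chi\le\min\{1,C\eta|x|\}$, its modulus is at most $\beta_\alpha+C\eta$. Letting $\eta\to0$ gives $\limsup\sigma_n^{2\alpha}E_{n,k}\le\beta_\alpha$.

*Lower bound.* Take approximants with error $(1+o(1))E_{n,k}=O(\sigma_n^{-2\alpha})$. Let $U$ be the potential of Proposition 3, with ordered nodes $s_j=2\log y_j$ and weights $q_j=p_j+1$. For each fixed $\delta>0$,
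$$
U(s)\ge4\alpha kl-\alpha s-o(l)\qquad(s\ge\delta). \tag{26}
$$
The mass is at most $n+k$. So every point of $[1,(4k-o(1))l]$ lies within $2l+O(1)$ of a node. This forces exactly $k$ nodes, with
$$
s_j=(4j-2+o(1))l. \tag{27}
$$
In particular, $U(\delta)=(2+o(1))e^{\delta/2}q_1/y_1+o(1)$. Since $\delta$ is arbitrary, (26) gives
$$
y_1\le(1+o(1))\frac{q_1}{2\alpha kl}. \tag{28}
$$

For $j<k$, consider $s^*=\log(y_jy_{j+1}q_j/q_{j+1})$. By (27), this point lies between $s_j$ and $s_{j+1}$, at distance at least $(1-o(1))l$ from both. Hence
$$
U(s^*)=(4+o(1))\big(q_jq_{j+1}y_j/y_{j+1}\big)^{1/2}+o(1).
$$
By (26), this tends to infinity. Since $y_j/y_{j+1}=n^{-2+o(1)}$, both $q_j$ and $q_{j+1}$ must be $n^{1-o(1)}$. Thus $s^*=(4j+o(1))l$, and (26) now gives
$$
\frac{y_{j+1}}{y_j}\le(1+o(1))\frac{q_jq_{j+1}}{(\alpha(k-j)l)^2}. \tag{29}
$$

Multiply (28) and (29), and use $\prod q_j\le((n+k)/k)^k$. The result is $2q_ky_k\le(1+o(1))\sigma_n$. By (27), both $y_k$ and $\sum_{j<k}q_jy_j$ are $o(\sigma_n)$. So Proposition 8 applies with $\sigma=\sigma_n$. Along a suitable subsequence it produces an entire function $G$ of type at most $1$ with
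$$
\sup_{x\in\mathbb R}\big||x|^{2\alpha}-G(x)\big|\le\liminf_{n\to\infty}\sigma_n^{2\alpha}E_{n,k}.
$$
The left side is at least $\beta_\alpha$. ∎

**Remark 2.** For fixed $k$, (24) gives $e^{-L}\asymp(\log n/n)^{4\alpha k}$. Theorem 2 then shows that $E_{n,k}\asymp L^{-2\alpha}e^{-L}$. Hence the remainder $O(\log(2+L))$ in the logarithmic form of Theorem 1 cannot be reduced in order.

## 7. Conclusions

Equation (22) determines the accuracy attainable with $n$ solves and $k$ inversions, up to a power of the logarithm of that accuracy. To this precision, complex shifts give no advantage over real ones. Root-exponential convergence needs order $\sqrt n$ inversions, and that many suffice to exceed the truncated Gauss–Laguerre rate. The exponent $\pi\sqrt{2\alpha n}$ is reached as soon as $k/\sqrt n\to\infty$, whereas Stahl's exponent $2\pi\sqrt{\alpha n}$ requires $k\sim n$.

We have identified the exact prefactor only for fixed $k$. All statements concern exact arithmetic; rounding errors in the evaluation of (3) are not studied here.
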